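\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\F{\mathbb F}\def\A{\mathbb A}\def\HH{\mathbb H}
\def\oo{\mathfrak o}\def\dd{\mathfrak d}\def\nn{\mathfrak n}\def\mm{\mathfrak m}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fe{\mathfrak e}
\def\al{\alpha}\def\bt{\beta}\def\ka{\kappa}\def\io{\iota}\def\e{\varepsilon}
\def\la{\langle}\def\ra{\rangle}\def\CC{\mathbf C}\def\N{\mathrm N}\def\GL{\mathrm{GL}}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\pr}{pr}

\begin{document}

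\title[Twisted Kronecker series and Hilbert modular forms]{Twisted Kronecker series and periods of Hilbert modular forms, critical and non-critical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an even primitive character of square-free conductor $N$, Blakestad and Choie showed that a product of two twisted Kronecker series generates the twisted period polynomials of the Hecke eigenforms on $\Gamma_0(N)$. We prove such an identity over every totally real field, for arbitrary level and nebentypus, with two twisting characters which need not be even or primitive. We then allow complex exponents in the Kronecker series. The identity persists for all unitary Hecke characters and for non-critical $L$-values, with no parity condition, in a strip which cannot in general be widened.
\end{abstract}

\maketitle

\section{\bf Introduction and Statement of Main Theorems}

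For $\tau=x+iy$ in the upper half plane $\HH$ and $q=e^{2\pi i\tau}$, the Kronecker series is
$$F_\tau(u,v)=\sum_{m\in\Z}\frac{e^{mu}}{e^vq^m-1}=\frac{\theta'(0)\theta(u+v)}{\theta(u)\theta(v)}\qquad(|q|<|e^u|<1),$$
where $\theta$ is Jacobi's odd theta function \cite{Weil}. A cusp form $f$ of weight $k$ has the period polynomial $r_f(X)=\int_0^{i\infty}f(\tau)(X-\tau)^{k-2}d\tau$. Zagier \cite{Z} proved that the coefficient of $T^{k-2}/(k-2)!$ in $F_\tau(XT,YT)F_\tau(T,-XYT)$ is
$$\sum_f\frac{r_f^{\rm ev}(X)r_f^{\rm od}(Y)+r_f^{\rm od}(X)r_f^{\rm ev}(Y)}{(2i)^{k-3}\la f,f\ra}\,f(\tau),$$
summed over the Hecke eigenforms on $SL_2(\Z)$, with a suitable term for the Eisenstein series. Choie, Park and Zagier \cite{CPZ} extended this to square-free level. Choie \cite{C} treated Hilbert modular forms of level one and parallel weight over fields of narrow class number one.

Twists were introduced by Blakestad and Choie \cite{BC}. Put
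$$\mathcal F^\chi_\tau(u,v)=\sum_{m\in\Z}\frac{\chi(m)e^{mu}}{e^vq^m-1},\qquad F_\tau^\chi(u,v)=\tfrac12\bigl(\mathcal F^\chi_\tau(u,v)+\mathcal F^\chi_\tau(v,u)\bigr).$$
For $\chi$ even and primitive of square-free conductor $N$, their main theorem expands $F^\chi_\tau(XT,YT)F^{\overline\chi}_\tau(T,-XYT)$ in Hecke forms $f$ on $\Gamma_0(N)$. The coefficients are products of a period of $f$ and a period of the twist $f_\chi$.

Besides their hypotheses on the field, the level and the character, these identities share two restrictions: they involve only critical $L$-values, and only pairs of periods of opposite parity. We remove the hypotheses in Theorem \ref{main1} and the two restrictions in Theorem \ref{main2}.

Our starting point is the expansion of $F_\tau$ in Eisenstein--Kronecker series (see \cite{Weil,Z,BK}), which can be written
$$-\tfrac12e^{-uv/4\pi y}F_\tau(u,v)=\sum_{\substack{\al,\bt\in\Z\\ \al+\bt\text{ odd}}}\frac{i^{\al+\bt+1}(2y)^{-\bt}u^\al v^\bt}{2(2\pi)^{\al+1}\Gamma(\bt+1)}\sum_{(c,d)\ne0}\frac{|c\tau+d|^{2\bt}}{(c\tau+d)^{\al+\bt+1}}.$$
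The terms are defined by analytic continuation. They make sense for all complex $\al,\bt$ with $\al+\bt$ an odd integer, and we keep all these terms.

\medskip
Let $\F$ be a totally real field of degree $n$. We use the multi-index notation of Section 2. Fix integral ideals $\nn_1,\nn_2$, and put $\nn=\nn_1\nn_2$. Let $\chi_1,\chi_2$ be unitary Hecke characters modulo $\nn_1,\nn_2$, and let $\psi$ be a Hecke character of finite order modulo $\nn$. None of them is assumed primitive.

For $k\in\Z^n$ with $k\ge2$, put $w=k-2$. Let $\mathcal B_k$ be an orthogonal basis of Hecke forms in $S_k(\nn,\psi)$, and write $f^\rho$ for the form with the conjugate Fourier coefficients. The twisted periods $r_j(f_{\chi_1})$ and $r_{j'}(f_{\chi_2})$ are the completed $L$-values defined in Section 3. They are indexed by
\begin{equation}\label{jj}
j=\tfrac w2+i\theta_{\chi_1}+z_1,\qquad j'=\tfrac w2+i\theta_{\chi_2}+z_2\qquad(z_1,z_2\in\C),
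\end{equation}
where $\theta_\chi\in\R^n$ is zero if $\chi$ has finite order. We call $j$ {\it critical} if $j\in\Z^n$ and $0\le j\le w$. Define
$$\CC_{k,j,j'}=\frac1{(2i)^{k-1}\,w!}\binom wj\binom w{j'}\sum_{f\in\mathcal B_k}\frac{r_j(f_{\chi_1})\,r_{j'}(f_{\chi_2})}{\la f,f\ra}\,f^\rho .$$

In Section 4 we define a twisted Kronecker series $K(u,v)$ attached to $(\chi_1,\chi_2)$, and a second one $\widetilde K(u,v)$ attached to $\chi_1\chi_2\psi$. They are formal series with complex exponents. Their terms with integral exponents give series $F(u,v)$ and $\widetilde F(u,v)$ which are holomorphic in $\tau\in\HH^n$.

\begin{theorem}\label{main1}
If $\chi_1$ and $\chi_2$ have finite order, then
$$F(XT,YT)\,\widetilde F(T,-XYT)=\mathbf E(X,Y,T)+\sum_{k\ge2}\sum_{j,j'}\CC_{k,j,j'}\,X^{w-j}Y^{w-j'}T^{w}.$$
The inner sum is over the critical $j,j'$ with $j+j'+1\equiv\sgn(\chi_1\chi_2)\pmod 2$. The coefficients of $\mathbf E$ are the Eisenstein series whose constant terms are the coefficients of $F^\infty(XT,YT)\widetilde F^\infty(T,-XYT)$, where $F^\infty$ and $\widetilde F^\infty$ are the series of Hecke $L$-values given by \eqref{Finf}.
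\end{theorem}

\begin{theorem}\label{main2}
Let $\chi_1,\chi_2$ be arbitrary, let $k\ge2$ with $k\equiv\sgn\psi\pmod2$, and let $j,j'$ be as in \eqref{jj}. Write $\sum_{m\in\Z^n}t_m$ for the coefficient of $X^{w-j}Y^{w-j'}T^w$ in the formal product
$$K(XT,YT)\,\widetilde K(T,-XYT),$$
as in \eqref{tm}.
\begin{enumerate}
\item If $0<\re j<w$ and $0<\re j'<w$, then the series converges absolutely and locally uniformly, and $\sum_mt_m=\CC_{k,j,j'}$.
\item For all $j,j'$ we have $\sum_m\pr(t_m)=\CC_{k,j,j'}$, where $\pr$ is the orthogonal projection to holomorphic cusp forms.
\end{enumerate}
\end{theorem}

The identity of \cite{BC} is a symmetrization of the case $\F=\Q$, $\nn_2=1$, $\chi_2=\psi=1$ of Theorem \ref{main1}; see Section 5.3. We describe the Eisenstein term by its constant terms, and do not rewrite it through periods of Eisenstein series as is done there.

For $\F=\Q$, Theorem \ref{main2}(1) covers every product $L(f,\chi_1,s)L(f,\chi_2,s')$ with $1<\re s,\re s'<k-1$, in the classical normalization. This includes pairs of periods of the same parity. For $n>1$ it also covers characters of mixed signature and weights with components of different parities, for which Theorem \ref{main1} has no terms. The strip cannot in general be widened (Remark \ref{sharp}). It is empty if a component of $k$ equals $2$, and for such weights we obtain only Theorem \ref{main1} and Theorem \ref{main2}(2).

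Products of two $L$-values arise from the Rankin--Selberg method, which Shimura \cite{Sh} applied to Hilbert modular forms. Over $\Q$, see \cite{FY} for sums of twisted periods, and \cite{KR,P} for products of Eisenstein series and modular symbols. At non-critical points the closest work is that of Diamantis and O'Sullivan \cite{DO1,DO2}. For $SL_2(\Z)$ they realized $\CC_{k,j,j'}$, up to normalization, both as the projection of a product of two real-analytic Eisenstein series and as a double Eisenstein series. Choie and Zhang \cite{CZ} gave a Hilbert analogue of the latter. Our Lemma \ref{RS} is a computation of this kind. The point of Theorem \ref{main2}(1) is that no projection is needed: the product of the two Kronecker series is itself holomorphic. This reflects the occurrence of discrete series in tensor products of principal series \cite{Re}.

Section 2 collects notation and standard facts. Sections 3 and 4 define the twisted periods and the twisted Kronecker series. The proofs are in Section 5.

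\section{\bf Preliminary}

\subsection{Notations}
\begin{itemize}
\item $\oo,\dd,D,h_\F$: the integers, different, discriminant and class number of $\F$. The adeles are $\A=\R^n\times\A_f$, and $\N$, $\tr$ are the norm and trace.
\item $\tau,u,v,X,Y,T$ have $n$ components. Products and inequalities are taken componentwise, and a scalar added to a vector is added to each component. The standard basis vectors are $e_\io$.
\item For $\al\in\C^n$: $u^\al=\prod u_\io^{\al_\io}$, $c^\al=\prod c^{\al_\io}$ for a scalar $c$, $\al!=\prod\Gamma(\al_\io+1)$, and $\binom w\al=w!/(\al!(w-\al)!)$. We set $i^\al=e^{\pi i\tr\al/2}$ and $(-1)^\al=e^{-\pi i\tr\al}$.
\item $\mathbf e$: the character of $\A/\F$ equal to $e^{2\pi i\tr x}$ on $\R^n$. Additive measures are self-dual, $d^\times t=dt/|t|$ on $\R^\times$, and $\widehat\oo^\times$ has volume $1$.
\item For a unitary Hecke character $\chi$, the vectors $\sgn\chi\in(\Z/2)^n$ and $\theta_\chi\in\R^n$ are defined by $\chi(y)=(y/|y|)^{\sgn\chi}|y|^{i\theta_\chi}$ on $(\R^\times)^n$.
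\item ``$\chi$ modulo $\mm$'' means that the conductor divides $\mm$. The ideal character $\chi(\fa)$ is then zero unless $\fa$ is integral and prime to $\mm$. We put $\chi_\mm=\prod_{\mathfrak p|\mm}\chi_{\mathfrak p}$.
\item $\phi_\chi(t)=\overline\chi_\mm(t)$ if $t\in\widehat\oo$ is a unit at the primes dividing $\mm$, and $\phi_\chi=0$ elsewhere on $\A_f$. Thus $\phi_\chi(t)\chi(t)=\chi(t\oo)$ on $\A_f^\times$.
\item $U(\nn)$: the group of $\sm a&b\\c&d\esm$ with $a,d\in\widehat\oo$, $b\in\dd^{-1}\widehat\oo$, $c\in\nn\dd\widehat\oo$ and determinant in $\widehat\oo^\times$.
\item $P$: the upper triangular subgroup of $\GL_2$. A superscript $+$ means totally positive determinant, and $g_\tau=y^{-1/2}\sm y&x\\0&1\esm\in SL_2(\R)^n$.
\end{itemize}

\subsection{Hilbert modular forms}
We follow \cite{Sh,JL}. A function $\varphi$ on $\GL_2(\A)$ has weight $\ka\in\Z^n$ if right translation by $\sm\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta\esm$ multiplies it by $e^{i\ka\cdot\vartheta}$. Its classical form is
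$$\varphi^\flat(\tau,g)=y^{-\ka/2}\varphi(g_\tau g)\qquad(g\in\GL_2(\A_f)).$$
Theorem \ref{main1} is an identity between classical forms. The operator $L_\io=-8\pi iy_\io^2\,\partial/\partial\overline\tau_\io$ on $\varphi^\flat$ lowers the weight by $2e_\io$. It comes from the Lie algebra, so it commutes with left translations of $\varphi$.

An automorphic form has level $\nn$ and character $\mu$ if its central character is $\mu$ and $\sm a&b\\c&d\esm\in U(\nn)$ acts on it by $\mu_\nn(d)$. We normalize the Petersson product by
$$\la\varphi,\varphi'\ra=\frac{\sqrt D}{h_\F}\int_{\GL_2(\F)^+\backslash(\HH^n\times\GL_2(\A_f)/U(\nn))}\varphi\,\overline{\varphi'}\ \frac{dx\,dy}{\N y^2}.$$
For $\F=\Q$ this is the usual integral over $\Gamma_0(N)\backslash\HH$. A holomorphic form orthogonal to the cusp forms is called an Eisenstein series. It is determined by its constant term, a function on $\GL_2(\A_f)$.

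A holomorphic cusp form $f\in S_k(\nn,\psi)$ has the expansion
$$f\sm y&x\\0&1\esm=\sum_{0\ll\xi\in\F}c_f(\xi y\oo)\,(\xi y_\infty)^{k/2}e^{-2\pi\tr(\xi y_\infty)}\mathbf e(\xi x)\qquad(y\in\A^\times,\ y_\infty>0),$$
with $c_f$ supported on integral ideals. For $\F=\Q$ we have $c_f(m)=a_f(m)m^{-k/2}$. The map $f\mapsto f^\rho$ is an antiunitary bijection onto $S_k(\nn,\overline\psi)$.

A {\it Hecke form} is an eigenform of the Hecke operators prime to $\nn$ for which $c_f$ is multiplicative with $c_f(\oo)=1$. Orthogonal bases of Hecke forms exist at every level. Indeed, each eigenspace is a tensor product of spaces of local Whittaker functions. On each factor the functional $W\mapsto W(1)$ is nonzero, so that factor has an orthogonal basis with $W(1)=1$.

\subsection{Eisenstein series}
We use the following standard facts (see \cite[\S19]{J}). Let $\mu_1,\mu_2$ be unitary Hecke characters, and let $\Psi$ be an $SO(2)^n$-finite Schwartz function on $\A^2$. Put
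\begin{equation}\label{God}
f_\Psi(g)=\mu_2(\det g)|\det g|^{\frac12+z}\int_{\A^\times}\Psi((0,t)g)\,\mu_2\overline\mu_1(t)\,|t|^{1+2z}d^\times t
\end{equation}
and $E_\Psi(g)=\sum_{\gamma\in P(\F)\backslash\GL_2(\F)}f_\Psi(\gamma g)$. The series converges for $\re z>\frac12$ and continues meromorphically. Away from its poles it is bounded in vertical strips and has moderate growth in $g$, locally uniformly in $z$.

Let $\widehat\Psi(c,d)=\iint\Psi(c',d')\mathbf e(c'd-d'c)\,dc'dd'$. The poles of $E_\Psi$ are simple and occur only where $\mu_2\overline\mu_1|\cdot|^{2z}=|\cdot|^{\pm1}$. There are none if $\Psi(0)=\widehat\Psi(0)=0$. The series is unchanged when $(\mu_1,\mu_2,\Psi,z)$ is replaced by $(\mu_2,\mu_1,\widehat\Psi,-z)$, and its constant term is the sum of the two corresponding functions \eqref{God}.

\subsection{Special functions}
We state the formulas for $n=1$ and use their products over the components. For $\ka=\al+\bt+1\in\Z$ put
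$$C(\al,\bt)=\frac{i^\ka}{2^\bt(2\pi)^{\al+1}\bt!},\qquad \omega_{\al,\bt}(y)=\frac{y^{-\bt}}{\Gamma(-\bt)}\int_0^\infty(1+t)^\al t^{-\bt-1}e^{-yt}dt .$$
The confluent hypergeometric function $\omega_{\al,\bt}$ continues from $\re\bt<0$ to an entire function of its parameters. Expanding $(1+t)^\al$ gives
\begin{equation}\label{poly}
\omega_{\al,\bt}(y)=\sum_{l\ge0}\binom\al l\binom\bt l\,l!\,(-y)^{-l}\qquad(\al,\bt\in\Z_{\ge0}).
\end{equation}
For $\re(\al-\bt)$ large, and then $\re p$ large, we have
\begin{align}
C(\al,\bt)\,y^{-\bt}\int_\R\frac{|\tau|^{2\bt}}{\tau^\ka}e^{-2\pi ix}dx&=\frac{e^{-2\pi y}\omega_{\al,\bt}(4\pi y)}{\al!\,\bt!},\label{four}\\
\int_0^\infty\omega_{\al,\bt}(y)e^{-y}y^{p-1}dy&=\frac{\Gamma(p-\al)\Gamma(p-\bt)}{\Gamma(p-\al-\bt)}.\label{mell}
\end{align}
For \eqref{four}, write $i^\ka|\tau|^{2\bt}\tau^{-\ka}=(y-ix)^{-\al-1}(y+ix)^\bt$ and express both factors by Euler's integral. For \eqref{mell}, integrate over $y$ first to obtain a beta integral. Finally, Dougall's formula \cite[\S2.8]{AAR} states that, for $w=\al+\bt+\al'+\bt'$ with $\re w>-1$,
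\begin{multline}\label{doug}
\sum_{m\in\Z}\frac1{(\al+m)!\,(\bt+m)!\,(\al'-m)!\,(\bt'-m)!}\\
=\frac{w!}{(\al+\al')!\,(\al+\bt')!\,(\bt+\al')!\,(\bt+\bt')!}.
\end{multline}

\section{\bf Period polynomials}

For a Hecke form $f$ and a unitary Hecke character $\chi$, put $L(f,\chi,z)=\sum_\mm c_f(\mm)\chi(\mm)\N\mm^{-z}$. In this normalization the central point is $z=0$. The twisted periods are
$$r_j(f_\chi)=\frac{i^{j+1}j!}{(2\pi)^{j+1}}L(f,\chi,z),\qquad j=\tfrac w2+i\theta_\chi+z .$$
They are entire in $z$, being entire multiples of the completed $L$-function of a cuspidal representation \cite{JL}. The twisted period polynomial is
$$r_{f_\chi}(X)=\sum_{j\text{ critical}}(-1)^j\binom wjr_j(f_\chi)X^{w-j},$$
which is the usual one when $\F=\Q$.

\begin{prop}\label{conv}
Let $\eta=\chi_1\chi_2\psi$, taken modulo $\nn$. For $f\in\mathcal B_k$ and $\re z_1,\re z_2$ large,
$$L(\eta,1+z_1+z_2)\sum_{\fa,\fb}\frac{c_f(\fa\fb)\chi_1(\fa)\chi_2(\fb)}{\N\fa^{z_1}\N\fb^{z_2}}=L(f,\chi_1,z_1)L(f,\chi_2,z_2).$$
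\end{prop}

\begin{proof}
If $\chi_1(\fa)\chi_2(\fb)\ne0$, every common divisor of $\fa$ and $\fb$ is prime to $\nn$. Multiplicativity and the Hecke relations therefore give
$$c_f(\fa)c_f(\fb)=\sum_{\fe|\fa,\ \fe|\fb}\psi(\fe)\N\fe^{-1}c_f(\fa\fb\fe^{-2}).$$
Insert this in the product on the right.
\end{proof}

\section{\bf Twisted Kronecker series}

A {\it datum} $(\mu_1,\mu_2,\Phi)$ consists of two unitary Hecke characters and a Schwartz function $\Phi$ on $\A_f^2$. Objects attached to the dual datum $(\mu_2,\mu_1,\widehat\Phi)$ carry a superscript $\vee$. For $g\in\GL_2(\A_f)$ put
$$Z(g,z)=\mu_2(\det g)|\det g|^{\frac12+z}\int_{\A_f^\times}\Phi((0,t)g)\,\mu_2\overline\mu_1(t)\,|t|^{1+2z}d^\times t .$$
This Tate integral is an entire multiple of the Hecke $L$-function $L(\mu_2\overline\mu_1,1+2z)$.

A pair $\al,\bt\in\C^n$ is {\it admissible} if, for some $z\in\C$,
$$\ka:=\al+\bt+1\in\Z^n,\quad\ka\equiv\sgn(\mu_1\mu_2)\ (\mathrm{mod}\ 2),\quad\al-\bt=2z+i(\theta_{\mu_2}-\theta_{\mu_1}).$$
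Let $A_{\al,\bt}$ be the function of weight $\ka$ on $\GL_2(\A)$ which transforms on the left under $\sm a&b\\0&d\esm\in P(\A)$ by $\mu_2(a)\mu_1(d)|a/d|^{\frac12+z}$ and satisfies
$$A_{\al,\bt}^\flat(\tau,g)=C(\al,\bt)\,y^{-\bt}Z(g,z).$$
The {\it twisted Kronecker series} of the datum is the formal sum
$$K(u,v)=\sum_{(\al,\bt)\text{ admissible}}G_{\al,\bt}\,u^\al v^\bt,\qquad G_{\al,\bt}(g)=\sum_{\gamma\in P(\F)\backslash\GL_2(\F)}A_{\al,\bt}(\gamma g).$$

\begin{prop}\label{twist}
The following hold for every datum.
\begin{enumerate}
\item (analytic continuation) For fixed $\ka$, the automorphic form $G_{\al,\bt}$ is entire in $z$.
\item (symmetry) $G_{\al,\bt}=G^\vee_{\bt,\al}$, and its constant term is $A_{\al,\bt}+A^\vee_{\bt,\al}$.
\item (Fourier expansion) For $y_\infty>0$, the coefficient of $\mathbf e(x)$ in $G_{\al,\bt}\sm y&x\\0&1\esm$ is
$$\sigma_z(y_f)\,y_\infty^{(\ka+i\theta_{\mu_1\mu_2})/2}\,\frac{e^{-2\pi\tr y_\infty}\omega_{\al,\bt}(4\pi y_\infty)}{\al!\,\bt!},$$
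where, with $\lambda(a,b)=\int_{\A_f}\Phi(b,d)\mathbf e(-ad)\,dd$,
$$\sigma_z(t)=|t|^{\frac12}\int_{\A_f^\times}\lambda(a,t/a)\,\mu_1(a)\mu_2(t/a)\,|t/a^2|^z\,d^\times a .$$
\item (differential equation) $L_\io G_{\al,\bt}=G_{\al-e_\io,\bt-e_\io}$, that is, $L_\io K=u_\io v_\io K$.
\item (integral exponents) Let $\mu_1,\mu_2$ have finite order. For $\al,\bt\in\Z^n$ we have $G_{\al,\bt}=0$ unless $\al,\bt\ge0$, or $\F=\Q$ and $\{\al,\bt\}=\{0,-1\}$. The series
$$F(u,v)=e^{\tr(uv/4\pi y)}\sum_{\al,\bt\in\Z^n\text{ admissible}}G^\flat_{\al,\bt}\,u^\al v^\bt$$
has coefficients holomorphic in $\tau$, and its constant term is
\begin{equation}\label{Finf}
F^\infty(u,v)=\sum_l\Bigl(\frac i{2\pi}\Bigr)^{n(l+1)}\bigl(Z(g,\tfrac l2)\,\N(u)^l+Z^\vee(g,\tfrac l2)\,\N(v)^l\bigr).
\end{equation}
Here $l\ge-1$ runs over the integers such that $l+1$ is congruent modulo $2$ to every component of $\sgn(\mu_1\mu_2)$.
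\end{enumerate}
\end{prop}

In the theorems, $K$ and $F$ belong to the datum $(\chi_1,\chi_2,\Phi)$, and $\widetilde K$ and $\widetilde F$ to $(\overline\eta,1,\widetilde\Phi)$. Here $\eta=\chi_1\chi_2\psi$ modulo $\nn$, and
$$\Phi(c,d)=\phi_{\chi_2}(c)\int_{\A_f}\phi_{\chi_1}(a)\mathbf e(ad)\,da,\qquad\widetilde\Phi(c,d)=\mathbf 1_{\nn\dd\widehat\oo}(c)\,\phi_\eta(d).$$

\begin{prop}\label{two}
\begin{enumerate}
\item The coefficients $G_{\al,\bt}$ of $K$ have level $\nn$ and character $\chi_1\chi_2$. For $\mm=t\oo$,
$$\sigma_z(t)=\N\mm^{-\frac12}\sum_{\fa\fb=\mm}\chi_1(\fa)\chi_2(\fb)(\N\fa/\N\fb)^z .$$
\item The coefficients $\widetilde G_{\al,\bt}$ of $\widetilde K$ have level $\nn$ and character $\overline\eta$. The function $\widetilde Z(\cdot,z)$ is supported on $P(\A_f)U(\nn)$, and $\widetilde Z(1,z)=L(\eta,1+2z)$.
\end{enumerate}
\end{prop}

\section{\bf Proofs}

\subsection{Proofs of Propositions \ref{twist} and \ref{two}}
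Put
$$\Phi_\ka(c,d)=\prod_\io(d_\io\mp ic_\io)^{|\ka_\io|}e^{-\pi(c_\io^2+d_\io^2)},$$
with the upper sign when $\ka_\io\ge0$. It has weight $\ka$. At $g=1$, the place $\io$ contributes $\pi^{-s_\io}\Gamma(s_\io)$ to \eqref{God}, where $s_\io=(|\ka_\io|+\al_\io-\bt_\io+1)/2$. This number is $\al_\io+1$ if $\ka_\io\ge0$, and $-\bt_\io$ otherwise. Hence
\begin{equation}\label{GE}
G_{\al,\bt}=E_{\Phi_\ka\otimes\Phi}\prod_\io b_\io,\qquad b_\io=\begin{cases}(i/2)^{\ka_\io}/(\al_\io!\,\bt_\io!)&\text{if }\ka_\io\ge0,\\ -(i/2\pi)^{\ka_\io}\sin(\pi\bt_\io)/\pi&\text{if }\ka_\io<0.\end{cases}
\end{equation}

(1) A pole of $E_{\Phi_\ka\otimes\Phi}$ requires $\ka=0$ and $\{\al,\bt\}=\{0,-1\}$. It is simple, and every $b_\io$ vanishes there.

(2) The Fourier transform multiplies the $\io$th factor of $\Phi_\ka$ by $1$ if $\ka_\io\ge0$, and by $(-1)^{\ka_\io}$ otherwise. Interchanging $\al$ and $\bt$ multiplies $b_\io$ by the same sign. Now apply Section 2.3.

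(3) The coefficient is $\int_\A A_{\al,\bt}\sm0&-1\\y&x\esm\mathbf e(-x)\,dx$. Its archimedean factor is given by \eqref{four}. Its finite factor is
$$\mu_2(y_f)|y_f|^{\frac12+z}\iint\Phi(ty_f,tx)\mathbf e(-x)\,\mu_2\overline\mu_1(t)|t|^{1+2z}dx\,d^\times t,$$
which becomes $\sigma_z(y_f)$ on putting $d=tx$ and $a=t^{-1}$.

(4) We have $L_\io y^{-\bt}=-4\pi\bt_\io y^{-\bt+e_\io}$ and $C(\al-e_\io,\bt-e_\io)=-4\pi\bt_\io C(\al,\bt)$. So the formula holds for $A_{\al,\bt}$, and hence for $G_{\al,\bt}$.

(5) For integral exponents, $b_\io=0$ unless $\al_\io,\bt_\io\ge0$. At a pole of $E_{\Phi_\ka\otimes\Phi}$ the product in \eqref{GE} has a zero of order $n$. This proves the vanishing statement. Each coefficient of $F$ is therefore a finite sum, and $L_\io F=0$ by (4).

The functions $Z,Z^\vee$ have no pole at these exponents, since a pole would force $\al=\bt$ and $\ka$ even. Thus $A_{\al,\bt}^\flat$ is a multiple of $y^{-\bt}$ and vanishes unless $\bt\ge0$, and likewise for the dual datum. By (2), the constant term of each coefficient of $F$ is a polynomial in the $1/y_\io$. It is holomorphic, so it equals its part of degree zero. This is \eqref{Finf}, and Proposition \ref{twist} is proved.

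\medskip
For Proposition \ref{two}, note that $U(\nn)$ preserves the lattices $\widehat\oo\times(\nn_1\dd)^{-1}\widehat\oo$ and $\nn\dd\widehat\oo\times\widehat\oo$. These support $\Phi$ and $\widetilde\Phi$, which are multiples of their characteristic functions away from $\nn$. Moreover $\Phi$ is periodic modulo $\nn_2\widehat\oo\times\dd^{-1}\widehat\oo$. It follows that $\sm a&b\\c&d\esm\in U(\nn)$ multiplies $\Phi$ by $\overline\chi_{2,\nn}(a)\chi_{1,\nn}(d)$, and $\widetilde\Phi$ by $\overline\eta_\nn(d)$. With the factor $\mu_2(\det g)$ in $Z$, this gives the levels and characters.

The formula for $\sigma_z$ follows from $\lambda(a,b)=\phi_{\chi_1}(a)\phi_{\chi_2}(b)$. If $\widetilde Z(g,z)\ne0$, the bottom row $(c,d)$ of $g$ satisfies $c/d\in\nn\dd$ at each prime dividing $\nn$. With the Iwasawa decomposition at the other primes, this gives $g\in P(\A_f)U(\nn)$. The value at $g=1$ follows from the definition of $\phi_\eta$. \qed

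\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}
We first compute the cuspidal projection of each term. We then prove that the sum of the terms is holomorphic.

\medskip\noindent{\bf Step 1: (the coefficients)}
Given $k,j,j'$, put $z=(z_2-z_1)/2$ and $z'=(z_1+z_2)/2$. Choose $\ka\equiv\sgn(\chi_1\chi_2)$ and put $\ka'=k-\ka$, so that $\ka'\equiv\sgn\eta$. Let $(\al,\bt)$ be the admissible pair for $K$ with parameters $(\ka,z)$, and $(\al',\bt')$ the one for $\widetilde K$ with parameters $(\ka',z')$. Then
\begin{equation}\label{exps}
\bt+\al'=j,\quad\al+\al'=j',\quad\al+\bt'=w-j,\quad\bt+\bt'=w-j'.
\end{equation}
The monomial $X^{w-j}Y^{w-j'}T^w$ determines $z$, $z'$ and $\ka+\ka'$. Its coefficient is therefore $\sum_{m\in\Z^n}t_m$, where
\begin{equation}\label{tm}
t_m=(-1)^{\bt'-m}\,G_{\al+m,\bt+m}\,\widetilde G_{\al'-m,\bt'-m}.
\end{equation}
Each $t_m$ has weight $k$, level $\nn$ and character $\overline\psi$.

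\medskip\noindent{\bf Step 2: (Rankin--Selberg)}

\begin{lemma}\label{RS}
For $f\in\mathcal B_k$,
$$(-1)^{\bt'}\la G_{\al,\bt}\widetilde G_{\al',\bt'},f^\rho\ra=\frac{r_j(f_{\chi_1})\,r_{j'}(f_{\chi_2})}{(2i)^{k-1}\,\al!\,\bt!\,\al'!\,\bt'!}.$$
\end{lemma}

\begin{proof}
For fixed $\ka,\ka'$ both sides are entire in $(z,z')$. So we may take $\re z$ large and $\re z'$ much larger, and unfold $\widetilde G_{\al',\bt'}$. By Proposition \ref{two}(2), the resulting integral is over
$$P(\F)^+\backslash\bigl(\HH^n\times P(\A_f)/(P(\A_f)\cap U(\nn))\bigr).$$
The components are represented by $d\sm t&0\\0&1\esm$, where $d$ runs over the ideal classes and $t$ over the narrow classes. The integrand does not depend on $d$. Each component is the quotient of $\HH^n$ by the totally positive units and by the lattice $t\dd^{-1}$, whose covolume is $|t|^{-1}D^{-1/2}$. The resulting factor $h_\F/\sqrt D$ cancels the normalization of $\la\,,\ra$.

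Integration over $x$ leaves a sum over $\xi\gg0$. The pairs consisting of $t$ and $\xi$ modulo totally positive units correspond bijectively to the ideals $\mm=\xi t\oo$. By Proposition \ref{twist}(3), the Petersson product equals
\begin{multline*}
\frac{C(\al',\bt')}{\al!\,\bt!}\,L(\eta,1+2z')\sum_\mm c_f(\mm)\sigma_z(\mm)\N\mm^{\frac12-z'}\\
\times\int_{\R_{>0}^n}\omega_{\al,\bt}(4\pi y)e^{-4\pi\tr y}y^{p-1}dy,
\end{multline*}
where $p=(k+\ka+i\theta_\eta-1)/2+z'=\al+\bt+\al'+1$.

By Propositions \ref{two}(1) and \ref{conv}, the sum over $\mm$ times $L(\eta,1+2z')$ is $L(f,\chi_1,z_1)L(f,\chi_2,z_2)$. By \eqref{mell} and \eqref{exps}, the integral is $(4\pi)^{-p}j!\,j'!/\al'!$. The lemma follows from
$$p+\bt'=k-1,\qquad p+\al'+1=j+j'+2,\qquad(-1)^{\bt'}i^{\ka'}=i^{j+j'+2}\,i^{1-k}.\qedhere$$
\end{proof}

Apply the lemma to each $t_m$ and sum over $m$. By \eqref{exps}, the right side of \eqref{doug} is $\binom wj\binom w{j'}/w!$. Hence
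$$\sum_m\pr(t_m)=\sum_m\sum_{f\in\mathcal B_k}\frac{\la t_m,f^\rho\ra}{\la f,f\ra}f^\rho=\CC_{k,j,j'} .$$
This proves Theorem \ref{main2}(2).

\medskip\noindent{\bf Step 3: (integral exponents)}
Let $\chi_1,\chi_2$ have finite order. By \eqref{exps}, the four exponents are integral exactly when $j,j'\in\Z^n$ and $j+j'+1\equiv\sgn(\chi_1\chi_2)$. Since $XT\cdot YT+T\cdot(-XYT)=0$, the exponential factors cancel in $F(XT,YT)\widetilde F(T,-XYT)$. The coefficients of this product are therefore the sums $\sum t_m$ for these $j,j'$.

By Proposition \ref{twist}(5), these sums are finite and holomorphic, so they are Hilbert modular forms. For $k\ge2$, Step 2 shows that the cuspidal part is $\CC_{k,j,j'}$. It vanishes unless $j$ and $j'$ are critical, because of the binomial coefficients. Other weights occur only for $\F=\Q$, where the corresponding terms are constants and Eisenstein series of weight one.

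The coefficients of $F$ and $\widetilde F$ are holomorphic and of moderate growth, so their Fourier expansions involve only $\xi=0$ and $\xi\gg0$. The constant term of the product is thus the product of the constant terms. This identifies the Eisenstein part with $\mathbf E$ and proves Theorem \ref{main1}.

\medskip\noindent{\bf Step 4: (a mean square estimate)}
For other exponents we must bound Eisenstein series on average over the weight. Estimates of this type for cusp forms are due to Bernstein and Reznikov \cite{BR}.

Fix a datum, a weight $\ka$, an element $g\in\GL_2(\A_f)$ and $h_0>0$. Let $\tau\in\HH^n$ satisfy $h:=\N y\ge h_0$, and put
$$E_m(z)=\frac{G_{\al+m,\bt+m}(g_\tau g)}{C(\al+m,\bt+m)},\qquad\Pi(z)=\prod_\io(\al_\io-\bt_\io-1).$$
By \eqref{GE} and the gamma factors computed before it, $\Pi E_m$ is entire and of finite order in vertical strips. Let $M_1,\dots,M_n\ge1$ be powers of $2$, and put $R=\prod M_\io$. Write $\|\cdot\|$ for the $\ell^2$-norm over the box $M_\io\le1+|m_\io|<2M_\io$.

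\begin{lemma}\label{ms}
Let $\e>0$ and $\sigma=\re z$. For $z$ in a compact set on which $\Pi\ne0$, we have, uniformly in $\tau$ and in the box,
$$\|E(z)\|\ll(hR)^{\frac12+|\sigma|+\e}R^{-\sigma}.$$
\end{lemma}

\begin{proof}
We may assume $\e<\frac12$. For $\ell=(c:d)\in\mathbb P^1(\F)$ put
$$H_\ell=\frac{\N(|c\tau+d|^2/y)}{\N(c\oo+d\oo)^2},\qquad\vartheta_\ell=\arg(c\tau+d)\in(\R/\pi\Z)^n .$$
Choose an integer $\Delta\ge1$ such that $\Phi(\,\cdot\,g)$ is supported in $\Delta^{-1}\widehat\oo^2$. Represent $\ell$ by $\gamma\in SL_2(\F)$ with bottom row $(c,d)$. In the integral $Z(\gamma g,z)$ only those $t$ occur for which $\fa=\Delta t(c\oo+d\oo)$ is integral. So for $\sigma>\frac12$,
\begin{equation}\label{dir}
E_m(z)=B^z\sum_\ell\sum_{\fa\subset\oo}b(\ell,\fa)\,e^{-2im\cdot\vartheta_\ell}\,(H_\ell\N\fa^2)^{-\frac12-z}.
\end{equation}
Here $B>0$ is a constant, and the $b(\ell,\fa)$ are uniformly bounded and independent of $m$ and $z$.

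For $\ell\ne\ell'$, the number $cd'-c'd$ is a nonzero element of $(c\oo+d\oo)(c'\oo+d'\oo)$. Therefore
\begin{equation}\label{space}
\prod_\io|\sin(\vartheta_{\ell,\io}-\vartheta_{\ell',\io})|\ge(H_\ell H_{\ell'})^{-1/2}.
\end{equation}
In particular $H_{(0:1)}=1/h$, and $H_\ell\ge h$ for all other $\ell$.

Let $V>0$ and consider the $\ell$ with $H_\ell<2V$. By \eqref{space}, a box of volume less than $1/2V$ contains at most one of their points $\vartheta_\ell$. So there are $O(1+V)$ of them, and
$$\sum_{H_\ell<2V}H_\ell^{-1}\ll h\log(2+V).$$
Also, a box with sides $1/M_\io$ contains $O(1+V/R)$ of these points. This gives the large sieve inequality (cf.\ \cite{Hu})
$$\Bigl\|\sum_{H_\ell<2V}a_\ell\,e^{-2im\cdot\vartheta_\ell}\Bigr\|^2\ll(R+V)\sum|a_\ell|^2 .$$
To see it, majorize the box of $m$ by a product of Fej\'er weights and expand the square. The resulting matrix has row sums $O(R(1+V/R))$.

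For $V\in2^\Z$, let $S_V(z)$ be the part of \eqref{dir} with $V\le H_\ell\N\fa^2<2V$. It is a finite sum, and is empty unless $V\gg1/h$. For each $\ell$ it contains $O((V/H_\ell)^{1/2})$ ideals $\fa$. So the coefficient of $e^{-2im\cdot\vartheta_\ell}$ is $O(H_\ell^{-1/2}V^{-\sigma})$, and in any vertical strip
$$\|S_V(z)\|^2\ll(R+V)\,V^{-2\sigma}\,h\log(2+V).$$
Put $S=\sum_{V<R}S_V$. Summing over $V$, we obtain
\begin{align}
\|S(z)\|&\ll(hR)^{\frac12+\e}(h^\sigma+R^{-\sigma}),\label{head}\\
\|E(z)-S(z)\|&\ll h^{\frac12}\qquad(\sigma\ge\tfrac12+\e).\label{tail}
\end{align}
The same bounds hold for the dual datum.

By Proposition \ref{twist}(2), $E_m(z)=\gamma_m(z)E_m^\vee(-z)$, where
$$\gamma_m(z)=\pm\pi^{\al-\bt}\prod_\io\frac{\Gamma\bigl(\frac12(|\ka_\io+2m_\io|+1-\al_\io+\bt_\io)\bigr)}{\Gamma\bigl(\frac12(|\ka_\io+2m_\io|+1+\al_\io-\bt_\io)\bigr)}.$$
The function $\Pi\gamma_m$ is holomorphic for $\sigma\le\frac12+\e$. In vertical strips in this half plane, Stirling's formula gives $\Pi\gamma_m\ll R^{-2\sigma}(1+|z|)^{O(1)}$. With \eqref{head} and \eqref{tail}, this proves the lemma for $|\sigma|\ge\frac12+\e$.

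In the strip $|\sigma|\le\frac12+\e$, consider the vector-valued function
$$Q(z)=R^z\,\Pi(z)\bigl(E(z)-S(z)-\gamma(z)S^\vee(-z)\bigr).$$
It is holomorphic and of finite order. On the right edge, apply \eqref{tail} to $E-S$ and \eqref{head} to $S^\vee$. On the left edge, apply \eqref{tail} to $E^\vee-S^\vee$ and \eqref{head} to $S$. On both edges we find
$$\|Q(z)\|\ll(hR)^{\frac12+\e}(1+|z|)^{O(1)}.$$
By the Phragm\'en--Lindel\"of principle this holds throughout the strip. Using \eqref{head} again, we get on the given compact set
$$\|E(z)\|\ll(hR)^{\frac12+\e}\bigl(h^\sigma+R^{-\sigma}+h^{-\sigma}R^{-2\sigma}\bigr),$$
which implies the lemma.
\end{proof}

\medskip\noindent{\bf Step 5: (convergence and holomorphy)}
Return to \eqref{tm}. Put $\sigma=\re z$, $\sigma'=\re z'$ and
$$\nu=|\sigma|+|\sigma'|=\max(|\re z_1|,|\re z_2|).$$
By the reflection formula and Stirling's formula,
$$C(\al+m,\bt+m)\,C(\al'-m,\bt'-m)\ll\prod_\io(1+|m_\io|)^{-1-\re(\bt_\io+\bt'_\io)},$$
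and $\re(\bt+\bt')=\frac w2-\sigma-\sigma'$. Lemma \ref{ms} and the Cauchy--Schwarz inequality now give, for every $\e>0$,
\begin{equation}\label{box}
\sum_{M_\io\le1+|m_\io|<2M_\io}|t_m(g_\tau g)|\ll h^{1+\nu+\e}\prod_\io M_\io^{\nu-w_\io/2+\e}.
\end{equation}
The finitely many values of $z$ and $z'$ excluded in the lemma are covered by the maximum principle on small circles, since the left side is subharmonic in each variable. The proof of \eqref{box} does not use $k\ge2$.

The hypothesis of Theorem \ref{main2}(1) says that $\nu<w_\io/2$ for all $\io$. Choose $\e,\delta>0$ with $\nu-w_\io/2+\e\le-\delta$ for all $\io$. Summing \eqref{box} over the boxes shows that $\mathbf B=\sum t_m$ converges absolutely and locally uniformly, with
\begin{equation}\label{growth}
\sum_m|t_m(g_\tau g)|\ll h^{1+\nu+\e}.
\end{equation}

By Proposition \ref{twist}(4),
$$L_\io t_m=t'_m-t'_{m+e_\io},\qquad t'_m=(-1)^{\bt'-m}G_{\al+m-e_\io,\bt+m-e_\io}\widetilde G_{\al'-m,\bt'-m}.$$
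The $t'_m$ satisfy \eqref{box} with $w_\io$ replaced by $w_\io-2$. Let $\varrho$ be a product of $n$ smooth compactly supported functions of one variable, each equal to $1$ near $0$. Then
$$L_\io\sum_m\varrho(m/M)\,t_m=\sum_m\bigl(\varrho(m/M)-\varrho((m-e_\io)/M)\bigr)\,t'_m .$$
The bracket is $O(1/M)$ and vanishes unless $|m_\io|\asymp M$. So the right side is $O(M^{-\delta})$, locally uniformly. Letting $M\to\infty$ gives $L_\io\mathbf B=0$ in the sense of distributions. Hence $\mathbf B^\flat$ is holomorphic.

Since $1+\nu+\e<k_\io/2$ for all $\io$, \eqref{growth} shows that $\mathbf B^\flat(\tau,g)\to0$ as $y_1=\dots=y_n\to\infty$, for every $g$. Thus $\mathbf B$ is a holomorphic cusp form. By reduction theory, a fundamental domain is covered by finitely many sets on which $g$ is fixed and $\N y\ge h_0$. So \eqref{growth} allows termwise integration against cusp forms, and Step 2 gives
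$$\mathbf B=\pr(\mathbf B)=\sum_m\pr(t_m)=\CC_{k,j,j'}.$$
This completes the proof of Theorem \ref{main2}. \qed

\begin{rmk}\label{sharp}
Take $\F=\Q$, level one and trivial characters. Let $z,z'>\frac12$ be real, with $\bt'\notin\Z$. The series \eqref{dir} converges absolutely, so $E_m(z)\sim\zeta(1+2z)y^{\frac12+z}$ as $y\to\infty$, uniformly in $m$. The same holds for $z'$. For fixed large $y$ it follows that $|t_m|\asymp m^{j'-w-1}$ as $m\to+\infty$. So $\sum|t_m|$ diverges as soon as $j'\ge w$.
\end{rmk}

\subsection{The case of Blakestad and Choie}
Let $\F=\Q$, $\nn_1=N$, $\nn_2=1$ and $\chi_2=\psi=1$. Let $\chi_1=\chi$ be primitive modulo $N$, with Gauss sum $W(\chi)$. For positive rational $a,b$, the functions $\lambda$ of our two data are
$$\chi(a)\mathbf 1_\Z(b)\qquad\text{and}\qquad N^{-1}W(\chi)\overline\chi(Na)\mathbf 1_{N\Z}(b).$$
By Proposition \ref{twist}(3) and \eqref{poly}, the nonconstant part of each series at $g=1$ is
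$$\tfrac12\sum_{a,b>0}\lambda(a,b)\bigl(e^{au+bv}-\chi(-1)e^{-au-bv}\bigr)q^{ab}.$$
It follows that
$$F(u,v)=-\tfrac12\mathcal F_\tau^\chi(u,v),\qquad\widetilde F(u,v)=-\frac{W(\chi)}{2N}\mathcal F_\tau^{\overline\chi}(u/N,Nv).$$
Indeed, in each case the difference of the two sides is independent of $\tau$. It also obeys the transformation law of $F_\tau$ under $\Gamma_1(N)$ (see \cite[\S5.1]{BC}), so it is zero.

Replace $(X,Y,T)$ by $(X/N,Y/N,NT)$ in Theorem \ref{main1}. The coefficient of $f(\tau)T^{k-2}/(k-2)!$ in $\mathcal F_\tau^\chi(XT,YT)\mathcal F_\tau^{\overline\chi}(T,-XYT)$ is then
$$\frac{N^{k-1}\bigl(\chi(-1)\,r_{f_\chi}(\frac XN)\,r_f(\frac YN)-r_{f_\chi}(-\frac XN)\,r_f(-\frac YN)\bigr)}{2\,W(\chi)\,(2i)^{k-3}\la f,f\ra}.$$
Now average over $X\leftrightarrow Y$ and $(X,Y,T)\mapsto(-1/X,-1/Y,XYT)$. The product becomes $F_\tau^\chi(XT,YT)F_\tau^{\overline\chi}(T,-XYT)$. For even $\chi$ the coefficient becomes the polynomial $R_{f_\chi}(X,Y)$ of \cite{BC}. For square-free $N$, the computation at the cusps in \cite[\S5.2, Step 2]{BC} identifies the Eisenstein term with their sum over Eisenstein series. This recovers their theorem.

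\section{\bf Conclusion}

The product of two Kronecker series generates products of twisted $L$-values over any totally real field, at any level, and away from the critical points as well as at them. Its holomorphy comes from the equation $L_\io K=u_\io v_\io K$, and the binomial coefficients of the period polynomials come from Dougall's formula. Outside the strip of Theorem \ref{main2}(1), and at non-integral exponents, we have proved the identity only after cuspidal projection. We do not know whether a pointwise identity can be restored there by subtracting Eisenstein series from the terms $t_m$.

\begin{thebibliography}{99}
\bibitem{AAR} G. Andrews, R. Askey and R. Roy, {\it Special Functions}, Cambridge University Press, 1999.
\bibitem{BK} K. Bannai and S. Kobayashi, Algebraic theta functions and the $p$-adic interpolation of Eisenstein--Kronecker numbers, {\it Duke Math. J.} 153 (2010), 229--295.
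\bibitem{BR} J. Bernstein and A. Reznikov, Sobolev norms of automorphic functionals, {\it Int. Math. Res. Not.} (2002), 2155--2174.
\bibitem{BC} C. Blakestad and Y. Choie, Twisted Kronecker series and periods of modular forms on $\Gamma_0(N)$, arXiv:2404.06016.
\bibitem{C} Y. Choie, Periods of Hilbert modular forms, Kronecker series and cohomology, arXiv:2101.06357.
\bibitem{CPZ} Y. Choie, Y. K. Park and D. Zagier, Periods of modular forms on $\Gamma_0(N)$ and products of Jacobi theta functions, {\it J. Eur. Math. Soc.} 21 (2019), 1379--1410.
\bibitem{CZ} Y. Choie and Y. Zhang, Kernels for products of Hilbert $L$-functions, {\it Math. Z.} 295 (2020), 87--99.
\bibitem{DO1} N. Diamantis and C. O'Sullivan, Kernels of $L$-functions of cusp forms, {\it Math. Ann.} 346 (2010), 897--929.
\bibitem{DO2} N. Diamantis and C. O'Sullivan, Kernels for products of $L$-functions, {\it Algebra Number Theory} 7 (2013), 1883--1917.
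\bibitem{FY} S. Fukuhara and Y. Yang, Twisted Hecke $L$-values and period polynomials, arXiv:0903.4785.
\bibitem{Hu} M. N. Huxley, The large sieve inequality for algebraic number fields, {\it Mathematika} 15 (1968), 178--187.
\bibitem{J} H. Jacquet, {\it Automorphic Forms on $GL(2)$, Part II}, Lecture Notes in Math. 278, Springer, 1972.
\bibitem{JL} H. Jacquet and R. P. Langlands, {\it Automorphic Forms on $GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem{KR} K. Khuri-Makdisi and W. Raji, Periods of modular forms and identities between Eisenstein series, arXiv:1402.1854.
\bibitem{P} V. Pa\c sol, An Eisenstein--Kronecker modular symbol and Beilinson--Kato distributions, arXiv:math/0611704.
\bibitem{Re} J. Repka, Tensor products of unitary representations of $SL_2(\R)$, {\it Amer. J. Math.} 100 (1978), 747--774.
\bibitem{Sh} G. Shimura, The special values of the zeta functions associated with Hilbert modular forms, {\it Duke Math. J.} 45 (1978), 637--679.
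\bibitem{Weil} A. Weil, {\it Elliptic Functions according to Eisenstein and Kronecker}, Springer, 1976.
\bibitem{Z} D. Zagier, Periods of modular forms and Jacobi theta functions, {\it Invent. Math.} 104 (1991), 449--465.
\end{thebibliography}

\end{document}
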